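\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{thmtools,thm-restate}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}

\title{Market Pricing for Split Matroid Rank Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\"utting and V\'egh conjectured that two buyers with matroid rank valuations can always be led to an optimal allocation by item prices alone, whatever their order of arrival and however they break ties. B\'erczi, Kakimura and Kobayashi proved this when one of the matroids is a partition matroid, and when both are strongly base orderable. We prove the conjecture when one of the matroids is a split matroid and the other is arbitrary, and we compute the prices in polynomial time. Split matroids include all partition matroids and all paving matroids, and hence conjecturally almost all matroids. The result extends to the weighted variant of the conjecture, where the unrestricted buyer may even have an arbitrary gross substitutes valuation. The conjecture for two arbitrary matroids remains open.
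\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns a seller who wants to allocate indivisible items optimally and whose only instrument is a price for each item. The buyers arrive one after the other in an unknown order. Each of them takes a bundle of the remaining items for which her value minus the total price is largest. The seller succeeds if the resulting allocation maximizes the \emph{social welfare}, the sum of the buyers' values.

For gross substitutes valuations, Walrasian prices exist~\cite{KC} and support an optimal allocation. A buyer may have several best bundles at these prices, however, and a wrong choice among them can destroy optimality~\cite{CEFF,Hsu}. Cohen-Addad, Eden, Feldman and Fiat~\cite{CEFF} asked whether the seller can always succeed against arbitrary tie-breaking if the prices may be changed between arrivals. Matroid rank functions are basic examples of gross substitutes valuations, and for two such buyers D\"utting and V\'egh proposed the following statement, which was first published in~\cite{BKK}.

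\begin{conjecture}\label{conj:bases}
Let $M_1$ and $M_2$ be matroids on $S$, and suppose that $S$ is the disjoint union of a basis of $M_1$ and a basis of $M_2$. Then there are prices $p:S\to\bR$ such that, for $i=1,2$, the complement of every cheapest basis of $M_i$ is a basis of $M_{3-i}$.
\end{conjecture}

Here each buyer insists on a basis, and the first buyer must leave a basis for the second. B\'erczi, Kakimura and Kobayashi~\cite{BKK} showed that Conjecture~\ref{conj:bases} implies the next statement, in which the buyers may take any bundle.

\begin{conjecture}\label{conj:rank}
Let $v_1$ and $v_2$ be the rank functions of matroids $M_1$ and $M_2$ on $S$. Then there are prices $p:S\to\bR$ with the following property for $i=1,2$. If $X_i$ maximizes $v_i(X)-p(X)$ over $X\subseteq S$, and $X_{3-i}$ maximizes $v_{3-i}(X)-p(X)$ over $X\subseteq S\setminus X_i$, then $v_1(X_1)+v_2(X_2)$ is maximum among all pairs of disjoint subsets of $S$.
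\end{conjecture}

\paragraph*{Previous work}

Optimal dynamic prices were constructed for unit-demand buyers in~\cite{CEFF} and for up to three multi-demand buyers by Berger, Eden and Feldman~\cite{BEF}. Further multi-demand markets, with few buyers or with small demands, were treated in~\cite{BBS,PX}.

The closest work to ours is~\cite{BKK}, which proves Conjectures~\ref{conj:bases} and~\ref{conj:rank} in two cases. In the first, one matroid is a partition matroid and the other is arbitrary. (The preliminary version assumes classes of size at most two; the journal version removes this restriction.) In the second, both matroids are strongly base orderable. We know of no further classes for which the conjectures have been proved. Both proofs take two common bases with the smallest possible intersection and show that an associated digraph is acyclic, because a cycle would give a pair with a smaller intersection. This last step needs special structure: for general matroids, even deciding whether two disjoint common bases exist requires exponentially many oracle calls~\cite{BSpack}.

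Split matroids were introduced by Joswig and Schr\"oter~\cite{JS}, and were described by hypergraphs by B\'erczi, Kir\'aly, Schwarcz, Yamaguchi and Yokoi~\cite{BKSYY}. The class is closed under duality and minors. It contains the partition matroids and the \emph{paving} matroids, in which no circuit has fewer elements than the rank. It is conjectured that asymptotically almost all matroids are paving~\cite{MNWW}.

\paragraph*{Our results}

Our main result replaces the partition matroid in the theorem of~\cite{BKK} by any split matroid.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
If one of $M_1$ and $M_2$ is a split matroid, then Conjectures~\ref{conj:bases} and~\ref{conj:rank} hold. The prices can be computed in polynomial time from independence oracles for $M_1$ and $M_2$.
\end{restatable}

In particular, the conjectures hold as soon as one matroid is paving or is the dual of a paving matroid. Such matroids need not be strongly base orderable, as the graphic matroid of $K_4$ and the Fano matroid show.

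The proof does not minimize the intersection of two common bases. It starts instead from two bases of the \emph{arbitrary} matroid with the smallest intersection, which are easy to find. Using a recent exchange theorem of Akrami, Liu, Raj and V\'egh~\cite{ALRV}, we reduce to the case in which one of them is a common basis. The other then violates at most one constraint of the split matroid. We repair this violation at the cost of a larger intersection, and the main point is to choose the repair so that the repaired constraint blocks every new cycle.

We also show that the maximum weight bases of a split matroid form a split matroid. Together with the reductions of~\cite{BKK}, this gives two corollaries. To state them, consider valuations $v_1,v_2:2^S\to\bR\cup\{-\infty\}$ such that $v_1(X)+v_2(S\setminus X)$ is finite for some $X$. We say that prices $p$ \emph{coordinate} $v_1$ and $v_2$ if, for $i=1,2$, every maximizer of $v_i(X)-p(X)$ also maximizes $v_i(X)+v_{3-i}(S\setminus X)$. A \emph{weighted basis valuation} of a matroid equals $w(X)$ on the bases $X$, for some $w:S\to\bR$, and equals $-\infty$ on all other sets.

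\begin{restatable}{corollary}{weightedcor}\label{cor:weighted}
Let $v_1$ and $v_2$ be weighted basis valuations of two matroids, one of which is split. Then coordinating prices exist, and for rational weights they can be computed in polynomial time.
\end{restatable}

\begin{restatable}{corollary}{gscor}\label{cor:gs}
Let $v_1$ be a gross substitutes (M${}^\natural$-concave) valuation, and let $v_2$ be a weighted basis valuation of a split matroid. Then coordinating prices exist.
\end{restatable}

We do not settle Conjecture~\ref{conj:bases} for two arbitrary matroids.

\paragraph*{Paper organization}

Section~\ref{sec:prelim} collects definitions and known results. Section~\ref{sec:elem} treats elementary split matroids and contains the main argument. Section~\ref{sec:split} completes the proof of Theorem~\ref{thm:main}. The two corollaries are proved in Sections~\ref{sec:weighted} and~\ref{sec:gs}, and Section~\ref{sec:conc} describes what remains open.

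\section{Preliminaries}\label{sec:prelim}

\paragraph*{Basic notation}

The ground set $S$ is finite. For $p:S\to\bR$ and $X\subseteq S$ we put $p(X)=\sum_{s\in X}p(s)$. We abbreviate $(X\setminus\{x\})\cup\{y\}$ as $X-x+y$, and $\triangle$ denotes symmetric difference.

\paragraph*{Matroids and exchanges}

We use standard facts on matroid intersection and matroid union, for which we refer to~\cite{Schrijver}. Let $X$ be a basis of a matroid $M$. An \emph{exchange of $X$ in $M$} is a pair $(x,y)$ with $x\in X$ and $y\notin X$ such that $X-x+y$ is a basis. If $X'$ is another basis, then every element of $X\triangle X'$ belongs to an exchange $(x,y)$ of $X$ with $x\in X\setminus X'$ and $y\in X'\setminus X$. The basis $X$ is the unique cheapest basis for prices $p$ if and only if $p(x)<p(y)$ for all its exchanges $(x,y)$.

\begin{theorem}[Krogdahl~\cite{Krogdahl}]\label{thm:krog}
Let $X$ be a basis of a matroid and let $|X'|=|X|$. If the exchanges of $X$ contain exactly one perfect matching between $X\setminus X'$ and $X'\setminus X$, then $X'$ is a basis.
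\end{theorem}

\begin{theorem}[Akrami, Liu, Raj and V\'egh~\cite{ALRV}]\label{thm:equit}
Let $X$ and $Y$ be bases of a matroid on $S$, and let $H\subseteq S$ satisfy $|X\cap H|<|Y\cap H|$. Then one can find in polynomial time bases $X'$ and $Y'$ with the same union and the same intersection as $X$ and $Y$ such that $|X'\cap H|=|X\cap H|+1$ and $|Y'\cap H|=|Y\cap H|-1$.
\end{theorem}

In~\cite[Theorem 1.4]{ALRV} the bases are disjoint, and the conclusion is that $X\triangle Z$ and $Y\triangle Z$ are bases for some $Z\subseteq X\cup Y$ that has exactly one element outside $H$, this element lying in $X$. The form above follows by contracting $X\cap Y$.

The \emph{greedy basis} of a linear order on $S$ consists of the elements that are not spanned by their predecessors. It is the unique cheapest basis when each element is priced by its position.

\begin{lemma}\label{lem:swap}
Suppose that $e$ immediately precedes $f$. If $e$ and $f$ are swapped, then the greedy basis $G$ either stays the same or becomes $G-e+f$.
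\end{lemma}

\begin{proof}
Only $e$ and $f$ change their sets of predecessors. The element $e$ gains a predecessor, so it cannot enter the greedy basis. The element $f$ loses one, so it cannot leave. The size of the basis does not change.
\end{proof}

\paragraph*{Split matroids}

A \emph{partition matroid} is a direct sum of uniform matroids, whose ground sets are its \emph{classes}; loops and coloops are allowed. A matroid $N$ of rank $r$ on $S$ is an \emph{elementary split matroid}~\cite{BKSYY} if there are sets $H_1,\dots,H_q\subseteq S$ and non-negative integers $r_1,\dots,r_q$ with
\begin{equation}\label{eq:split}
|H_i\cap H_j|\le r_i+r_j-r\qquad\text{for all } i\ne j,
\end{equation}
such that $X$ is independent exactly when $|X|\le r$ and $|X\cap H_i|\le r_i$ for all $i$. The rank of a set $Z$ is then the minimum of $r$, $|Z|$ and the numbers $|Z\setminus H_i|+r_i$. Paving matroids arise when all $r_i$ equal $r-1$.

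By~\cite{JS,BKSYY}, the \emph{split matroids} are exactly the direct sums of an elementary split matroid and a partition matroid. At most one connected component of a split matroid is non-uniform, and every component is an elementary split matroid. Both classes are closed under duality and minors.

For a set $X$ of size $r$, we call $e_i(X):=|X\cap H_i|-r_i$ its \emph{excess} on $H_i$. Thus $X$ is a basis of $N$ if and only if it has no positive excess. The following observation is a standard tool for split matroids; see~\cite{BKSYY,BSsplit}.

\begin{lemma}\label{lem:excess}
Let $|X|=r$ and $i\neq j$. Then $e_i(X)+e_j(X)\le0$, and equality implies $H_i\cap H_j\subseteq X\subseteq H_i\cup H_j$. Consequently, $X$ has at most one positive excess, and $X$ is a basis of $N$ whenever one of its excesses is zero.
\end{lemma}

\begin{proof}
By~\eqref{eq:split},
\[
|X\cap H_i|+|X\cap H_j|=|X\cap(H_i\cup H_j)|+|X\cap H_i\cap H_j|\le r+|H_i\cap H_j|\le r_i+r_j .
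\]
Equality in the first inequality gives the two inclusions.
\end{proof}

\begin{remark}\label{rem:oracle}
Our algorithms do not need the list $H_1,\dots,H_q$. Suppose that $|X|=r$ and $e_i(X)>0$, so that $r_i<r$. By Lemma~\ref{lem:excess}, any circuit $C\subseteq X$ consists of $r_i+1$ elements of $H_i$. Its closure contains $H_i$. On the other hand, $r_i$ elements of $C$ together with one element outside $H_i$ are independent, since they meet each $H_j$ with $j\ne i$ in at most $|H_i\cap H_j|+1\le r_j$ elements. Hence $H_i$ is the closure of $C$, and $H_i$ and $r_i$ can be computed from $X$ with an independence oracle.
\end{remark}

\paragraph*{Supported pairs}

As in~\cite{BKK}, we dualize one of the two matroids. Let $M$ and $N$ be matroids on $S$. A pair $(A,B)$ of common bases is \emph{supported} if there are prices for which $A$ is the unique cheapest basis of $M$ and $B$ is the unique most expensive basis of $N$. For $M=M_1$ and $N=M_2^*$, the hypothesis of Conjecture~\ref{conj:bases} says that a common basis exists. The prices of a supported pair satisfy its conclusion, because the unique cheapest bases of $M_1$ and $M_2$ are then $A$ and $S\setminus B$.

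For common bases $A$ and $B$, let $D(A,B)$ be the following digraph on $(A\cap B)\cup(S\setminus(A\cup B))$. For $x\in A\cap B$ and $y\notin A\cup B$, it has an \emph{$M$-arc} from $x$ to $y$ if $(x,y)$ is an exchange of $A$ in $M$, and an \emph{$N$-arc} from $y$ to $x$ if $(x,y)$ is an exchange of $B$ in $N$. This digraph and the prices in the next proof are taken from~\cite{BKK}.

\begin{lemma}\label{lem:acyclic}
A pair $(A,B)$ of common bases is supported if and only if $D(A,B)$ is acyclic. In this case the prices can be computed in polynomial time.
\end{lemma}

\begin{proof}
The prices of a supported pair increase strictly along every arc. Conversely, suppose that $D(A,B)$ is acyclic. Price its vertices by $1,2,\dots$ in a topological order, the elements of $A\setminus B$ by $0$, and those of $B\setminus A$ by $|S|+1$. Then $p(x)<p(y)$ for each exchange $(x,y)$ of $A$ in $M$, and $p(x)>p(y)$ for each exchange $(x,y)$ of $B$ in $N$.
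\end{proof}

\paragraph*{Market reductions}

We use the reductions of~\cite{BKK} in the following form, which records the instances that they produce.

\begin{theorem}[B\'erczi, Kakimura and Kobayashi~\cite{BKK}]\label{thm:red}\leavevmode
\begin{enumerate}[(a)]
\item Let $X_1$ and $X_2$ be bases of $M_1$ and $M_2$ with the largest union. Obtain $M_i'$ from $M_i$ by deleting $S\setminus(X_1\cup X_2)$ and contracting $X_1\cap X_2$. Prices satisfying Conjecture~\ref{conj:bases} for $M_1'$ and $M_2'$ can be turned in polynomial time into prices satisfying Conjecture~\ref{conj:rank} for $M_1$ and $M_2$.
\item Let $v_1$ and $v_2$ be M${}^\natural$-concave, with $v_1(X)+v_2(S\setminus X)$ finite for some $X$. There is $\pi:S\to\bR$ such that the M${}^\natural$-convex families $Q_i=\argmax_X(v_i(X)-\pi(X))$ have the following properties. The set $S$ is the disjoint union of a member of $Q_1$ and a member of $Q_2$. If, for $i=1,2$, the complement of every $\hat p$-cheapest member of $Q_i$ lies in $Q_{3-i}$, then $\pi+\varepsilon\hat p$ coordinates $v_1$ and $v_2$ for all small $\varepsilon>0$. For weighted basis valuations with rational weights, $\pi$ and $\varepsilon$ can be computed in polynomial time.
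\end{enumerate}
\end{theorem}

Part (b) rests on Frank's weight splitting theorem~\cite{Frank} and on the M-convex intersection theorem~\cite{Murota}.

\section{Elementary split matroids}\label{sec:elem}

In this section we prove the following.

\begin{theorem}\label{thm:elem}
Let $M$ be a matroid and let $N$ be an elementary split matroid on the same ground set. If they have a common basis, then they have a supported pair, and one can be found in polynomial time.
\end{theorem}

Fix such $M$ and $N$, of rank $r$, and a representation of $N$ as in~\eqref{eq:split}. Let $\mu$ be the minimum of $|X\cap Y|$ over all bases $X$ and $Y$ of $M$. We call a pair of bases of $M$ \emph{far} if it attains this minimum. Note that $N$ plays no role in this definition.

Let $Y$ be a basis of $M$ with $e_i(Y)=m\ge0$. A \emph{repair} of $Y$ on $H_i$ is a basis of $M$ of the form
\[
B=(Y\setminus T^-)\cup T^+,\qquad T^-\subseteq Y\cap H_i,\quad T^+\subseteq S\setminus(Y\cup H_i),\quad |T^-|=|T^+|=m .
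\]
It has $e_i(B)=0$, so it is a common basis by Lemma~\ref{lem:excess}. A repair always exists. Indeed, a common basis $C$ satisfies $|C\setminus H_i|\ge r-r_i=|Y\setminus H_i|+m$. So we can add $m$ elements of $C\setminus H_i$ to $Y\setminus H_i$ keeping it independent in $M$, and then complete it to a basis with elements of $Y$.

We first deal with far pairs in which both members reach the bound of the same set $H_i$.

\begin{lemma}\label{lem:heavy}
Given a far pair $(X,Y)$ with $e_i(X)\ge0$ and $e_i(Y)\ge0$, a supported pair can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $B=(Y\setminus T^-)\cup T^+$ be a repair of $Y$ on $H_i$. Order $S$ by listing the sets
\[
X\setminus Y,\qquad S\setminus(X\cup Y),\qquad X\cap Y,\qquad Y\setminus X
\]
one after the other. Since the pair is far, $X\setminus Y$ spans $S\setminus Y$ in $M$. Hence the greedy basis $G$ of $M$ in this order is $X$. We now change the order in two phases by swapping consecutive elements, and follow $G$.

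In the first phase, move each element of $T^-$ to the beginning and each element of $T^+$ to the end. Each swap moves an element of $H_i$ earlier or an element outside $H_i$ later. By Lemma~\ref{lem:swap}, $|G\cap H_i|$ never decreases. At the end of this phase $e_i(G)\ge0$, and the last $r$ elements form $B$.

In the second phase, as long as an element of $H_i$ immediately precedes an element outside $H_i$, swap the two. At the end $S\setminus H_i$ is an initial segment, so $G$ has at least as many elements outside $H_i$ as $B$ has, and $e_i(G)\le0$. Each swap changes $e_i(G)$ by at most one. Thus at some moment of the second phase, possibly its start, the greedy basis is a set $A$ with $e_i(A)=0$. It is a common basis by Lemma~\ref{lem:excess}.

Price the elements by their positions at this moment. Then $A$ is the unique cheapest basis of $M$. Let $(x,y)$ be an exchange of $B$ in $N$. At the start of the second phase $y$ preceded $x$, and the phase can reverse them only if $y\in H_i$ and $x\notin H_i$. That is impossible, since it would give $e_i(B-x+y)=1$. So $y$ is cheaper than $x$, and $B$ is the unique most expensive basis of $N$.
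\end{proof}

Next consider a far pair $(A,Y)$ in which $A$ is a common basis and $e_i(Y)>0$. An \emph{improvement} of $(A,Y)$ is a far pair $(A',Y')$ such that $A'$ is a common basis and
\[
e_i(Y')=e_i(Y)-1,\qquad |A'\setminus A|\le2,\qquad |Y'\setminus Y|=1 .
\]
The next lemma is the main step.

\begin{lemma}\label{lem:light}
Let $(A,Y)$ be a far pair such that $A$ is a common basis and $e_i(A)<0<e_i(Y)$. If $(A,Y)$ has no improvement, then $(A,B)$ is supported for some repair $B$ of $Y$ on $H_i$, which can be found in polynomial time.
\end{lemma}

\begin{proof}
Put $m=e_i(Y)$. Consider the exchanges $(y,x)$ of $Y$ in $M$ with $y\in H_i$ and $x\notin H_i$. Let $R^-$ be the set of all elements $y$, and $R^+$ the set of all elements $x$, that occur in them. Call a basis $A'$ of $M$ a \emph{partner} if $|A'\cap Y|=\mu$ and $|A'\setminus A|\le2$. In particular, $A$ is a partner.

\begin{claim}\label{cl:partner}
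Every partner that is a basis of $N$ contains $R^+$ and is disjoint from $R^-$.
\end{claim}

\begin{proof}
Let $A'$ be such a partner, let $(y,x)$ be one of the exchanges above, and put $Y'=Y-y+x$. Since $(A',Y')$ is not an improvement, it is not far. Thus $|A'\cap Y'|>\mu=|A'\cap Y|$, which forces $x\in A'$ and $y\notin A'$.
\end{proof}

Call an exchange $(u,v)$ of $A$ in $M$ \emph{critical} if $A-u+v$ is a partner and at least one of $u\in R^+$ and $v\in R^-$ holds. By Claim~\ref{cl:partner}, $A-u+v$ is then not a basis of $N$. As $A$ is a basis of $N$, there is an index $j$ with
\begin{equation}\label{eq:block}
e_j(A)=0,\qquad u\notin H_j,\qquad v\in H_j .
\end{equation}
We have $j\neq i$, because $e_i(A)<0$.

\begin{claim}\label{cl:single}
The index $j$ in~\eqref{eq:block} is the same for all critical exchanges.
\end{claim}

\begin{proof}
Suppose that critical exchanges $(u,v)$ and $(u',v')$ have different indices $j$ and $k$. Lemma~\ref{lem:excess} gives $H_j\cap H_k\subseteq A\subseteq H_j\cup H_k$. Since $u'\in A\setminus H_k$ and $v'\in H_k\setminus A$, we obtain $u'\in H_j$ and $v'\notin H_j$. Hence $u\ne u'$ and $v\neq v'$, and the sets
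\[
A_1=A-u+v',\qquad A_2=A-u'+v,\qquad A_3=(A\setminus\{u,u'\})\cup\{v,v'\}
\]
all have excess zero on $H_j$. They are therefore bases of $N$. Moreover, since $A$, $A-u+v$ and $A-u'+v'$ all meet $Y$ in $\mu$ elements,
\[
|A_1\cap Y|+|A_2\cap Y|=2\mu\qquad\text{and}\qquad |A_3\cap Y|=\mu .
\]

If $A_1$ and $A_2$ are both bases of $M$, then each meets $Y$ in at least $\mu$ elements, so both are partners. Here $u\notin A_1$ and $v\in A_2$. Otherwise, $A_3$ is a basis of $M$ by Theorem~\ref{thm:krog}, so it is a partner with $u\notin A_3$ and $v\in A_3$. In both cases Claim~\ref{cl:partner} gives $u\notin R^+$ and $v\notin R^-$, although $(u,v)$ is critical.
\end{proof}

\begin{claim}\label{cl:repair}
There is a repair $B=(Y\setminus T^-)\cup T^+$ of $Y$ on $H_i$ such that every critical exchange $(u,v)$ has $u\notin T^+$ and $v\notin T^-$.
\end{claim}

\begin{proof}
If there is no critical exchange, take any repair. Otherwise let $j$ be the index of Claim~\ref{cl:single}. By~\eqref{eq:block}, it suffices to find a repair with $T^+\subseteq H_j$ and $T^-\cap H_j=\emptyset$. Put $I=H_i\cap H_j$, and consider the following independent sets of $M$:
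\[
Y_0=(Y\setminus H_i)\cup(Y\cap I),\qquad A_0=(A\cap H_j)\setminus(I\setminus Y).
\]
Their sizes are $|Y_0|=r-r_i-m+|Y\cap I|$ and $|A_0|=r_j-|(A\cap I)\setminus Y|$. Since $i\ne j$, inequality~\eqref{eq:split} yields
\[
|A_0|-|Y_0|=m+(r_i+r_j-r)-|I\cap(A\cup Y)|\ge m .
\]
So there is a set $T^+\subseteq A_0\setminus Y_0$ of size $m$ such that $Y_0\cup T^+$ is independent in $M$. Both $A_0\cap H_i$ and $Y\setminus H_i$ are contained in $Y_0$, and hence $T^+\subseteq H_j\setminus(Y\cup H_i)$. Complete $Y_0\cup T^+$ to a basis $B$ of $M$ with elements of $Y$. Then $T^-=Y\setminus B$ has size $m$ and is contained in $Y\setminus Y_0\subseteq H_i\setminus H_j$.
\end{proof}

Let $B$ be this repair. We show that $D(A,B)$ is acyclic. Every element of $Y\triangle B$ belongs to an exchange $(y,x)$ of $Y$ with $y\in T^-$ and $x\in T^+$. Therefore $T^+\subseteq R^+$ and $T^-\subseteq R^-$, and Claim~\ref{cl:partner} gives $T^+\subseteq A$ and $T^-\cap A=\emptyset$. With $K=A\cap Y$ and $L=S\setminus(A\cup Y)$, we get
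\[
A\cap B=K\cup T^+,\qquad S\setminus(A\cup B)=L\cup T^- .
\]

Consider an $M$-arc from $u$ to $v$. If $u\in K$ and $v\in L$, then $|(A-u+v)\cap Y|=\mu-1$, which is impossible. If $u\in T^+$ and $v\in L$, then neither element lies in $Y$; if $u\in K$ and $v\in T^-$, then both do. In these two cases $A-u+v$ is a partner and $(u,v)$ is critical, contrary to Claim~\ref{cl:repair}. Hence every $M$-arc goes from $T^+$ to $T^-$.

A directed cycle alternates between $M$-arcs and $N$-arcs, so it would contain an $N$-arc from some $y\in T^-$ to some $x\in T^+$. But $e_i(B-x+y)=1$, so there is no such arc. By Lemma~\ref{lem:acyclic}, $(A,B)$ is supported.

The critical exchanges can be enumerated, and $H_j$ is obtained from any one of them by Remark~\ref{rem:oracle}. Thus $B$ can be found in polynomial time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elem}]
Find a far pair $(X,Y)$ by matroid union. We first arrange that one of its members is a common basis. Suppose that $e_i(Y)>0$ for some $i$. As long as $e_i(X)<0<e_i(Y)$, apply Theorem~\ref{thm:equit} with $H=H_i$. This keeps the pair far, raises $e_i(X)$ by one and lowers $e_i(Y)$ by one. When we stop, either $e_i(Y)=0$ and $Y$ is a common basis, or $e_i(Y)>0$ and $e_i(X)\ge0$. In the latter case Lemma~\ref{lem:heavy} finishes the proof.

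We may therefore assume that we have a far pair $(A,Y)$ in which $A$ is a common basis. If $Y$ is a common basis too, then $D(A,Y)$ has no $M$-arc by the definition of $\mu$, and $(A,Y)$ is supported. Otherwise let $e_i(Y)$ be the unique positive excess of $Y$. If $e_i(A)=0$, apply Lemma~\ref{lem:heavy}. If $e_i(A)<0$, search through the polynomially many candidates for an improvement. If there is none, apply Lemma~\ref{lem:light}. If there is one, repeat this paragraph with the improved pair. Each repetition lowers $e_i(Y)$ by one, and $Y$ is a common basis once $e_i(Y)=0$. So there are at most $r$ repetitions.
\end{proof}

\begin{remark}
The repair step cannot be avoided, because there may be no far pair of common bases. Let $N$ be the graphic matroid of $K_4$, and let the bases of $M$ take one edge from each of the three perfect matchings. Every far pair consists of a star and the complementary triangle, while the common bases are the four stars.
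\end{remark}

\section{Split matroids}\label{sec:split}

It remains to handle the uniform components. We absorb them into the arbitrary matroid, solve the smaller instance, and extend its solution. The next lemma allows any matroid $N_0$. For $S_0=\emptyset$, its proof is the argument of~\cite{BKK} for partition matroids.

\begin{lemma}\label{lem:absorb}
Let $N=N_0\oplus N_1$ be a matroid on $S=S_0\cup S_1$, where $N_1$ is a partition matroid on $S_1$. Let $M$ be a matroid on $S$ having a common basis with $N$. Then
\[
\cB_0=\{X\cap S_0\mid X\text{ is a basis of }M\text{ and }X\cap S_1\text{ is a basis of }N_1\}
\]
is the family of bases of a matroid $M_0$, which has a polynomial-time independence oracle and a common basis with $N_0$. A supported pair of $M_0$ and $N_0$ can be extended in polynomial time to a supported pair of $M$ and $N$.
\end{lemma}

\begin{proof}
Extend $N_1^*$ to $S$ by loops, and let $U$ be the union of this matroid and $M$. If $C$ is a common basis of $M$ and $N$, then $C$ and $S_1\setminus C$ are disjoint bases of $M$ and $N_1^*$. Hence $S_1$ is independent in $U$, and the bases of $U$ are the disjoint unions of a basis of $M$ and a basis of $N_1^*$. It follows that $\cB_0$ is the family of bases of the contraction $M_0=U/S_1$. Matroid union provides the oracle, and $C\cap S_0$ is a common basis of $M_0$ and $N_0$.

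Let $(A_0,B_0)$ be a supported pair of $M_0$ and $N_0$, and let $D_0$ be its acyclic digraph. Choose a common basis $B$ of $M$ and $N$ with $B\cap S_0=B_0$. Among the common bases $A$ with $A\cap S_0=A_0$, choose one that minimizes $|A\cap B|$. Both can be found by weighted matroid intersection. We show that $D=D(A,B)$ is acyclic. Note that every $N$-arc of $D$ is either an arc of $D_0$ or joins two elements of one class of $N_1$.

Suppose first that $D$ has a directed cycle inside $S_1$, and let $Z$ be the vertex set of a shortest one. This cycle has no chord, so $A\triangle Z$ is a basis of $M$ by Theorem~\ref{thm:krog}. The $N$-arcs of the cycle pair the elements leaving $A$ with entering elements of the same class, so $A\triangle Z$ is also a basis of $N$. It agrees with $A$ on $S_0$ and has a smaller intersection with $B$, a contradiction.

Next let $x\in A_0\cap B_0$ and $y\in S_0\setminus(A_0\cup B_0)$, and suppose that $D$ has a path from $x$ to $y$ whose inner vertices, if any, lie in $S_1$. We claim that $D_0$ has an arc from $x$ to $y$. Take a shortest such path $x=x_1,y_1,\dots,x_k,y_k=y$, and let $Z$ be its vertex set. There is no arc from $x_a$ to $y_b$ with $b>a$. So the pairs $(x_a,y_a)$ form the only perfect matching of exchanges of $A$ on $Z$, and $A\triangle Z$ is a basis of $M$. For $a<k$, the elements $y_a$ and $x_{a+1}$ lie in the same class, so $(A\triangle Z)\cap S_1$ is a basis of $N_1$. Therefore $A_0-x+y\in\cB_0$, as claimed.

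Finally, suppose that a directed cycle of $D$ meets $S_0$, and cut it at its vertices in $S_0$. Since no $N$-arc joins $S_0$ and $S_1$, each piece is an $N$-arc of $D_0$ or a path of the kind just considered. This gives a closed directed walk in $D_0$, a contradiction.
\end{proof}

\mainthm*

\begin{proof}
By symmetry, assume that $M_2$ is split. For Conjecture~\ref{conj:bases}, put $M=M_1$ and $N=M_2^*$. Then $N=N_0\oplus N_1$, where $N_0$ is an elementary split matroid and $N_1$ is a partition matroid. Theorem~\ref{thm:elem} gives a supported pair of $M_0$ and $N_0$, and Lemma~\ref{lem:absorb} extends it to a supported pair of $M$ and $N$. Its prices satisfy Conjecture~\ref{conj:bases}, and for them the cheapest bases of $M_1$ and $M_2$ are unique.

This is a polynomial-time algorithm if the decomposition of $N$ is known. If it is not, compute the connected components of $N$ and try each of them as $N_0$, treating the others as uniform. Stop each run at the polynomial time bound, and test its output with Lemma~\ref{lem:acyclic}. At least one run succeeds.

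Conjecture~\ref{conj:rank} now follows from Theorem~\ref{thm:red}(a), since minors of split matroids are split.
\end{proof}

\section{The weighted case}\label{sec:weighted}

To apply Theorem~\ref{thm:red}(b), we need one more closure property.

\begin{lemma}\label{lem:face}
For every split matroid $N$ on $S$ and every $w:S\to\bR$, the bases of maximum $w$-weight are the bases of a split matroid.
\end{lemma}

\begin{proof}
In a uniform matroid, the maximum weight bases take all elements above a threshold weight, no element below it, and a fixed number of the others. So the maximum weight bases of a partition matroid form a partition matroid. Since direct summands are optimized separately, we may assume that $N$ is an elementary split matroid.

By the rank formula in Section~\ref{sec:prelim}, the base polytope of $N$ is
\[
\{z\in[0,1]^S\mid z(S)=r,\ z(H_i)\le r_i\text{ for all }i\}.
\]
The maximum weight bases are the vertices of a face $F$. Suppose that $z(H_i)=r_i$ holds on $F$ for some $i$. The sets $X$ of size $r$ with $e_i(X)=0$ are the bases of a partition matroid, and they are all bases of $N$ by Lemma~\ref{lem:excess}. The vertices of $F$ are then the maximum weight bases of this partition matroid, and we are done.

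Otherwise $F$ is obtained just by fixing some coordinates to $0$ or $1$. Its vertices are then the bases of a minor of $N$, extended by loops and coloops. This is a split matroid.
\end{proof}

\weightedcor*

\begin{proof}
The families $Q_1$ and $Q_2$ of Theorem~\ref{thm:red}(b) consist of the maximum weight bases of the two matroids for suitable weights. They are therefore the base families of two matroids, for which the greedy algorithm provides independence oracles. One of these matroids is split by Lemma~\ref{lem:face}. Theorem~\ref{thm:main} gives the required prices $\hat p$.
\end{proof}

\section{Gross substitutes valuations}\label{sec:gs}

A gross substitutes buyer may choose bundles of different sizes. We control the size by adding a constant to all prices, which does not affect a buyer who must take a basis.

We use two standard facts about an M${}^\natural$-convex family $Q\subseteq 2^S$; see~\cite{FrankBook,Murota}. First, its members of a given size, if there are any, are the bases of a matroid. Second, for any prices $p$, the function $g(t)=\min\{p(X)\mid X\in Q,\ |X|=t\}$ is finite on an interval of integers and is convex there. Both hold because the convex hull of $Q$ is an integral g-polymatroid, whose non-empty intersections with the hyperplanes $z(S)=t$, for integers $t$, are integral base polytopes.

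\gscor*

\begin{proof}
Let $Q_1$ and $Q_2$ be as in Theorem~\ref{thm:red}(b). By Lemma~\ref{lem:face}, $Q_2$ is the base family of a split matroid. Write its rank as $|S|-k$, and let $Q_1'$ consist of the members of $Q_1$ of size $k$. The proof of Theorem~\ref{thm:main} gives prices $p$ for which $Q_1'$ and $Q_2$ have unique cheapest members $B_1$ and $B_2$, with $S\setminus B_1\in Q_2$ and $S\setminus B_2\in Q_1'$.

Define $g$ from $Q_1$ and $p$. By convexity, there is $\lambda\in\bR$ such that $k$ minimizes $g(t)-\lambda t$. Subtract $\lambda$ from every price. Then $B_1$ is a cheapest member of the whole family $Q_1$, and $B_2$ is still the unique cheapest member of $Q_2$. Now lower the prices on $B_1$ by $\delta>0$ and raise all other prices by $\delta$. This makes $B_1$ the unique cheapest member of $Q_1$, and for small $\delta$ it preserves the property of $B_2$. The resulting prices can serve as $\hat p$ in Theorem~\ref{thm:red}(b).
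\end{proof}

\section{Conclusion}\label{sec:conc}

We proved the conjecture of D\"utting and V\'egh and its weighted variant, with polynomial-time algorithms, whenever one of the two matroids is split. The general conjecture remains open. Our proof depends on the fact that a set of size $r$ violates at most one constraint of an elementary split matroid, so that a single repair is enough. With the other matroid arbitrary, the next cases to consider are the direct sum of two paving matroids and the truncation of a partition matroid. In both, several constraints can be violated at once.

\begin{thebibliography}{99}

\bibitem{ALRV}
H.~Akrami, S.~Liu, R.~Raj, and L.~A. V\'egh.
\newblock Matroids are equitable.
\newblock arXiv:2507.12100v2, 2025.

\bibitem{BBS}
K.~B\'erczi, E.~R. B\'erczi-Kov\'acs, and E.~Sz\"ogi.
\newblock A dual approach for dynamic pricing in multi-demand markets.
\newblock arXiv:2107.05131, 2021.

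\bibitem{BKK}
K.~B\'erczi, N.~Kakimura, and Y.~Kobayashi.
\newblock Market pricing for matroid rank valuations.
\newblock {\em SIAM Journal on Discrete Mathematics}, 35(4):2662--2678, 2021.
\newblock Preliminary version: arXiv:2007.08759, 2020.

\bibitem{BKSYY}
K.~B\'erczi, T.~Kir\'aly, T.~Schwarcz, Y.~Yamaguchi, and Y.~Yokoi.
\newblock Hypergraph characterization of split matroids.
\newblock {\em Journal of Combinatorial Theory, Series A}, 194:105697, 2023.

\bibitem{BSpack}
K.~B\'erczi and T.~Schwarcz.
\newblock Complexity of packing common bases in matroids.
\newblock {\em Mathematical Programming}, 188:1--18, 2021.

\bibitem{BSsplit}
K.~B\'erczi and T.~Schwarcz.
\newblock Exchange distance of basis pairs in split matroids.
\newblock {\em SIAM Journal on Discrete Mathematics}, 38(1):132--147, 2024.

\bibitem{BEF}
B.~Berger, A.~Eden, and M.~Feldman.
\newblock On the power and limits of dynamic pricing in combinatorial markets.
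\newblock arXiv:2002.06863, 2020.

\bibitem{CEFF}
V.~Cohen-Addad, A.~Eden, M.~Feldman, and A.~Fiat.
\newblock The invisible hand of dynamic market pricing.
\newblock In {\em Proceedings of the 2016 ACM Conference on Economics and Computation}, pages 383--400, 2016.

\bibitem{Frank}
A.~Frank.
\newblock A weighted matroid intersection algorithm.
\newblock {\em Journal of Algorithms}, 2(4):328--336, 1981.

\bibitem{FrankBook}
A.~Frank.
\newblock {\em Connections in Combinatorial Optimization}.
\newblock Oxford University Press, 2011.

\bibitem{Hsu}
J.~Hsu, J.~Morgenstern, R.~Rogers, A.~Roth, and R.~Vohra.
\newblock Do prices coordinate markets?
\newblock In {\em Proceedings of the 48th Annual ACM Symposium on Theory of Computing}, pages 440--453, 2016.

\bibitem{JS}
M.~Joswig and B.~Schr\"oter.
\newblock Matroids from hypersimplex splits.
\newblock {\em Journal of Combinatorial Theory, Series A}, 151:254--284, 2017.

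\bibitem{KC}
A.~S. Kelso, Jr. and V.~P. Crawford.
\newblock Job matching, coalition formation, and gross substitutes.
\newblock {\em Econometrica}, 50(6):1483--1504, 1982.

\bibitem{Krogdahl}
S.~Krogdahl.
\newblock The dependence graph for bases in matroids.
\newblock {\em Discrete Mathematics}, 19(1):47--59, 1977.

\bibitem{MNWW}
D.~Mayhew, M.~Newman, D.~Welsh, and G.~Whittle.
\newblock On the asymptotic proportion of connected matroids.
\newblock {\em European Journal of Combinatorics}, 32(6):882--890, 2011.

\bibitem{Murota}
K.~Murota.
\newblock {\em Discrete Convex Analysis}.
\newblock SIAM, 2003.

\bibitem{PX}
K.~Pashkovich and X.~Xie.
\newblock A two-step approach to optimal dynamic pricing in multi-demand combinatorial markets.
\newblock arXiv:2201.12869, 2022.

\bibitem{Schrijver}
A.~Schrijver.
\newblock {\em Combinatorial Optimization: Polyhedra and Efficiency}.
\newblock Springer, 2003.

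\end{thebibliography}

\end{document}
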